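# Twisted commutators and the degenerate principal series of $U_q\mathfrak{su}_{n,n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Bershtein's results on irreducibility, equivalence and unitarizability of the degenerate principal series of $U_q\mathfrak{su}_{n,n}$, $0<q<1$, attached to the Shilov boundary of the quantum matrix ball. The two noncompact generators act by twisted commutators with one matrix entry and with its adjoint, and a single Jucys–Murphy operator evaluates these commutators. We also find all composition factors, decide which are unitarizable, and correct several statements about integral parameters.

## 1. Introduction

The subject of this paper is the family $\pi_{\alpha,\beta}$ of representations of $U_q\mathfrak{su}_{n,n}$ in the regular functions on the quantum Shilov boundary. Bershtein [1] determined when they are irreducible, equivalent and unitarizable; her results are restated in [2]. We prove them by a different method.

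For $q=1$ these questions were answered by Johnson, Lee, Sahi and Zhang [7, 10, 14, 16]; see also Howe and Tan [5]. The restriction to the maximal compact subgroup is multiplicity free, so the answers can be read off from the transition coefficients between its isotypic components. We use this scheme, as does [1]. The difficulty lies in finding the coefficients. Following Lee, Bershtein constructs explicit highest vectors in tensor products and evaluates their images through long calculations with quantum minors.

We replace these calculations by two observations. First, up to a constant, the noncompact generator $E_n$ acts by
$$f\mapsto zf-q^{-2\beta}K_n(f)\,z,\qquad z=z_n^n .$$
Second, the products $zf$ and $K_n(f)z$ differ, on each isotypic component, by an eigenvalue of a Jucys–Murphy operator. Together they give all the transition coefficients. We need no central element or invariant integral for $U_q\mathfrak{su}_{n,n}$. Beyond the definition of $\pi_{\alpha,\beta}$, we quote only three standard facts about the compact quantum group $U(n)$.

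The closest classical argument is the spectrum generating operator of Branson, Ólafsson and Ørsted [3] (see also [12]). There, too, a noncompact generator is compared with a multiplication operator, and the ratio is given by Casimir eigenvalues. Our Proposition 2 is a $q$-analogue of their formula. Moving an extremal matrix coefficient past another by the $R$-matrix is a familiar device [11]. The Jucys–Murphy eigenvalues are well known [4, 9], and we include a proof.

Section 2 defines the representations and rewrites them as twisted commutators. Section 3 states their classification up to equivalence (Proposition 1). Section 4 finds the transition coefficients (Proposition 2). Section 5 treats irreducibility and submodules (Propositions 3 and 4). Section 6 constructs the intertwining operators and proves Proposition 1. Section 7 treats unitarizability (Propositions 5 and 6). The Appendix computes the Jucys–Murphy eigenvalues. The places where [1] needs correction are listed in the remarks ending Sections 5 and 7.

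## 2. Definition of the representations

We use the conventions of [1]. Let $n\ge1$ and $q=e^{-h/2}$ with $h>0$. The generators $E_i,F_i,K_i^{\pm1}$ of $U_q\mathfrak{sl}_{2n}$ act on products, and likewise on tensor products, by
$$E_i(fg)=E_i(f)g+K_i(f)E_i(g),\quad F_i(fg)=F_i(f)K_i^{-1}(g)+fF_i(g),\quad K_i(fg)=K_i(f)K_i(g).$$
The real form $U_q\mathfrak{su}_{n,n}$ is given by $K_i^*=K_i$, $E_i^*=K_iF_i$ for $i\neq n$, and $E_n^*=-K_nF_n$. Let $U_q\mathfrak k$ be the subalgebra generated by all $K_i^{\pm1}$ and by $E_i,F_i$ with $i\ne n$. Together with $E_n$ and $E_n^*$ it generates $U_q\mathfrak{sl}_{2n}$.

The algebra $\mathbb C[\mathrm{Mat}_n]_q$ has generators $z_a^b$, $1\le a,b\le n$, and, for $a<a'$ and $b<b'$, the relations
$$
\begin{gathered}
z_a^bz_a^{b'}=qz_a^{b'}z_a^b,\qquad z_a^bz_{a'}^b=qz_{a'}^bz_a^b,\qquad z_a^{b'}z_{a'}^b=z_{a'}^bz_a^{b'},\\
z_a^bz_{a'}^{b'}-z_{a'}^{b'}z_a^b=(q-q^{-1})z_a^{b'}z_{a'}^b .
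\end{gathered}\tag{1}
$$
The quantum determinant $D=\sum_{\sigma\in S_n}(-q)^{l(\sigma)}z_1^{\sigma(1)}\cdots z_n^{\sigma(n)}$ is central. Put $V=\mathbb C[\mathrm{Mat}_n]_q[D^{-1}]$. Let $D_a^b$ be the quantum minor complementary to $z_a^b$, and set
$$z=z_n^n,\qquad y=D^{-1}D_n^n .$$

Adjoin to $V$ an invertible element $t$ with $z_a^bt=qtz_a^b$. The resulting algebra $\widetilde V$ is a $U_q\mathfrak{sl}_{2n}$-module algebra, with the following action ([15], [1, §2]). Let $W=\mathbb C^n$ be the vector module of $U_q\mathfrak{sl}_n$:
$$E_i\varepsilon_a=q^{-1/2}\delta_{a,i+1}\varepsilon_i,\qquad F_i\varepsilon_a=q^{1/2}\delta_{ai}\varepsilon_{i+1},\qquad K_i\varepsilon_a=q^{\delta_{ai}-\delta_{a,i+1}}\varepsilon_a .$$
For $i<n$, the generators with index $i$ act by these formulas on the lower index of $z_a^b$, and those with index $2n-i$ act by them on the upper index. The elements $D$ and $t$ are invariant under these two copies of $U_q\mathfrak{sl}_n$. Finally,
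$$
\begin{gathered}
K_nz_a^b=q^{\delta_{an}+\delta_{bn}}z_a^b,\qquad F_nz_a^b=q^{1/2}\delta_{an}\delta_{bn},\qquad
E_nz_a^b=\begin{cases}-q^{-1/2}z_a^nz_n^b,&a,b<n,\\ -q^{1/2}zz_a^b,&\text{otherwise},\end{cases}\\
K_nt=q^{-1}t,\qquad F_nt=0,\qquad E_nt=q^{-3/2}zt .
\end{gathered}\tag{2}
$$

For $\alpha,\beta\in\mathbb Z$, the representation $\pi_{\alpha,\beta}$ in $V$ is defined by
$$\pi_{\alpha,\beta}(\xi)f=\xi(f\omega)\,\omega^{-1},\qquad \omega=D^\alpha t^{\alpha+\beta}.\tag{3}$$
The generators with index $i\ne n$ act as they do on $V$, and $\pi_{\alpha,\beta}(K_n)=q^{\alpha-\beta}K_n$.

**Lemma 1.** *Put $\kappa=q^{1/2}/(q^2-1)$. For all $f\in V$,*
$$\pi_{\alpha,\beta}(E_n)f=\kappa\bigl(zf-q^{-2\beta}K_n(f)z\bigr),\qquad \pi_{\alpha,\beta}(E_n^*)f=\kappa\bigl(yf-q^{2\alpha}K_n(f)y\bigr).\tag{4}$$

**Proof.** The map $g\mapsto zg-K_n(g)z$ on $\widetilde V$ obeys the same product rule as $E_n$. By (1), it sends $z_a^b$ to $(1-q^2)q^{-1}z_a^nz_n^b$ if $a,b<n$, and to $(1-q^2)zz_a^b$ otherwise. It sends $t$ to $(1-q^{-2})zt$. Comparison with (2) gives $E_ng=\kappa(zg-K_n(g)z)$ on the generators, hence on all of $\widetilde V$. Take $g=f\omega$. Since $K_n\omega=q^{\alpha-\beta}\omega$ and $\omega z=q^{-\alpha-\beta}z\omega$, the first formula follows.

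By (2), $K_nD=q^2D$, $K_ny=q^{-2}y$ and $F_nD=q^{1/2}D_n^n=q^{1/2}yD$. For $g\in V$, apply $F_n$ to $gD=Dg$ and cancel $D$:
$$(1-q^{-2})F_ng=q^{1/2}\bigl(gy-yK_n^{-1}(g)\bigr).$$
Applying $-K_n$ gives $E_n^*g=\kappa(yg-K_n(g)y)$. Also $E_n^*(gt^m)=E_n^*(g)t^m$, because $F_nt=0$. Taking $g=fD^\alpha$ gives the second formula. $\square$

Thus the operators depend on $q^\alpha,q^\beta$ as Laurent polynomials, and the same formulas define $\pi_{\alpha,\beta}$ for complex parameters. This is the continuation used in [1]. As there, we consider only weight representations, so **from now on $\alpha-\beta\in\mathbb Z$.**

The representation depends only on $\alpha-\beta$ and $q^{2\beta}$. We therefore identify $(\alpha,\beta)$ with $(\alpha+\frac{2\pi i}h,\beta+\frac{2\pi i}h)$. Conditions such as $\alpha\in\mathbb Z$ refer to the representative with $0\le\operatorname{Im}\alpha<2\pi/h$.

## 3. Equivalence

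By (3), multiplication by $D^m$ gives an equivalence
$$\pi_{\alpha+m,\beta-m}\simeq\pi_{\alpha,\beta},\qquad m\in\mathbb Z.\tag{5}$$

**Proposition 1.** *The representations $\pi_{\alpha,\beta}$ and $\pi_{\alpha',\beta'}$ are equivalent if and only if, for some $m\in\mathbb Z$, one of the following holds:*

1. *$(\alpha'+m,\beta'-m)=(\alpha,\beta)$;*
2. *$\alpha\notin\mathbb Z$ and $(\alpha'+m,\beta'-m)=(-n-\beta,-n-\alpha)$.*

In other words, once we normalize $\alpha-\beta\in\{0,1\}$, the only remaining equivalence is the reflection $(\alpha,\beta)\mapsto(-n-\beta,-n-\alpha)$ of non-integral parameters. The proof is in Section 6.

## 4. Auxiliary statements: the transition coefficients

Let $\widehat K=\{k\in\mathbb Z^n: k_1\ge\dots\ge k_n\}$, and let $e_1,\dots,e_n$ be the standard basis of $\mathbb Z^n$. Terms indexed by points outside $\widehat K$ are omitted from sums. Put
$$s_j(k)=k_j-j+1 .$$
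This identifies $\widehat K$ with the set of strictly decreasing integer sequences $s_1>\dots>s_n$. A pair of points $k,\,k+e_j$ of $\widehat K$ is called an *edge* with *label* $s_j(k)$. Every integer occurs as a label.

Give $\varepsilon_{a_1}\otimes\dots\otimes\varepsilon_{a_N}$ the weight $e_{a_1}+\dots+e_{a_N}$. Let $L_k$ be the simple $U_q\mathfrak{sl}_n$-module with highest weight $k$. We use three standard facts.

**(A) Pieri rule** [6, 8]. The module $W^{\otimes N}$ is the direct sum of nonzero isotypic components $M_k$ of type $L_k$, where $k\in\widehat K$, $k_n\ge0$ and $\sum k_j=N$. Moreover $W\otimes L_k\simeq\bigoplus_jL_{k+e_j}$.

**(B) Peter–Weyl theorem** [13, 8]. The part of degree $N$ of $\mathbb C[\mathrm{Mat}_n]_q$ is the direct sum, over the same $k$, of simple $U_q\mathfrak{sl}_n\otimes U_q\mathfrak{sl}_n$-modules $V_k\simeq L_k\otimes L_k$. The rule $V_{k+(m,\dots,m)}=D^mV_k$ consistently defines $V_k$ for all $k\in\widehat K$, and $V=\bigoplus_{k\in\widehat K}V_k$.

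**(C) Haar state** ([13]; for this normalization, [15, §§2–3]). The involution $(z_a^b)^*=(-q)^{a+b-2n}D^{-1}D_a^b$ makes $V$, after a rescaling of generators, the $*$-algebra of the compact quantum group $U(n)$. One has $(V_k)^*=V_{k^*}$, where $k^*=(-k_n,\dots,-k_1)$. If $\nu$ is the Haar state, then $\langle f,g\rangle=\nu(g^*f)$ is a scalar product for which the $V_k$ are orthogonal, and $\langle\xi f,g\rangle=\langle f,\xi^*g\rangle$ for $\xi\in U_q\mathfrak k$.

On the highest vector of $V_k$, the operator $K_n$ has eigenvalue $q^{2k_n}$. Hence the $V_k$ are pairwise non-isomorphic simple $U_q\mathfrak k$-modules. Let $P_k$ be the projection onto $V_k$. The formula for the involution shows that $z^*=y$ and $(K_nf)^*=K_n^{-1}(f^*)$.

Define a bilinear map $W^{\otimes N}\times W^{\otimes N}\to V$ by
$$[\varepsilon_{a_1}\otimes\dots\otimes\varepsilon_{a_N},\ \varepsilon_{b_1}\otimes\dots\otimes\varepsilon_{b_N}]=z_{a_1}^{b_1}\cdots z_{a_N}^{b_N}.$$
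It is equivariant for the two copies of $U_q\mathfrak{sl}_n$. By (B) and Schur's lemma, $[M_k,M_l]=0$ for $k\ne l$, and $[M_k,M_k]$ spans $V_k$.

Let $T$ be the usual Hecke operator on $W\otimes W$, which commutes with $U_q\mathfrak{sl}_n$:
$$T(\varepsilon_a\otimes\varepsilon_b)=q^{\delta_{ab}}\varepsilon_b\otimes\varepsilon_a+\begin{cases}(q-q^{-1})\varepsilon_a\otimes\varepsilon_b,&a<b,\\0,&a\ge b.\end{cases}\tag{6}$$
Write $T_i$ for $T$ acting in factors $i,i+1$. The relations (1) say exactly that
$$[T_iu,v]=[u,T_iv].\tag{7}$$
On $W\otimes W^{\otimes N}$ put
$$B=T_N\cdots T_1,\qquad B'=T_1\cdots T_N,\qquad J=B'B .$$
This $J$ is the Jucys–Murphy operator.

**Lemma 2.** *Let $L\subset M_k$ be a simple submodule. Then $\varepsilon_n\otimes L$ generates $W\otimes L$, and $J$ acts on the summand $L_{k+e_j}$ of $W\otimes L$ as the scalar $q^{2s_j(k)}$.*

This known fact is proved in the Appendix. The next lemma is the main step.

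**Lemma 3.** *For $f\in V_k$ there are $f_j\in V_{k+e_j}$ such that*
$$zf=\sum_jf_j,\qquad K_n(f)z=\sum_jq^{2s_j(k)}f_j .$$
*If $k+e_j\in\widehat K$, then $f_j\neq0$ for some $f\in V_k$.*

**Proof.** Multiplying $f$ by $D$ adds $1$ to every $s_j(k)$, and $K_nD=q^2D$. So we may assume $k_n\ge0$ and, by linearity, $f=[u,v]$ with $u,v\in M_k$. By (A),
$$\varepsilon_n\otimes u=\sum_j u_j,\qquad\varepsilon_n\otimes v=\sum_j v_j,\qquad u_j,v_j\in(W\otimes M_k)\cap M_{k+e_j}.$$
Hence $zf=[\varepsilon_n\otimes u,\varepsilon_n\otimes v]=\sum_jf_j$ with $f_j=[u_j,v_j]$.

By (6), $T(\varepsilon_n\otimes\varepsilon_a)=q^{\delta_{an}}\varepsilon_a\otimes\varepsilon_n$. Thus $B$ moves a leading $\varepsilon_n$ to the end, and contributes a factor $q$ for each $\varepsilon_n$ that it passes. By (2), these are exactly the factors contributed by $K_n$. Using (7) and Lemma 2, we get
$$K_n(f)z=[B(\varepsilon_n\otimes u),B(\varepsilon_n\otimes v)]=[\varepsilon_n\otimes u,J(\varepsilon_n\otimes v)]=\sum_jq^{2s_j(k)}f_j .$$

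Let $k+e_j\in\widehat K$. Since $\varepsilon_n\otimes M_k$ generates $W\otimes M_k$, we can choose $u$ with $u_j\ne0$. The generators act on $W$ by real matrices, so the isotypic components are stable under complex conjugation. Take $v=\bar u$, so that $v_j=\bar u_j$. The character $z_a^b\mapsto\delta_{ab}$ of $\mathbb C[\mathrm{Mat}_n]_q$ sends $[u_j,\bar u_j]$ to the sum of the squared moduli of the coordinates of $u_j$. Hence $f_j\ne0$. $\square$

Put
$$\gamma=-n-\alpha,\qquad c^+(s)=1-q^{2(s-\beta)},\qquad c^-(s)=1-q^{2(s-\gamma)} .$$

**Proposition 2.** *The operators $\pi_{\alpha,\beta}(E_n)$ and $\pi_{\alpha,\beta}(E_n^*)$ map $V_k$ into $\bigoplus_jV_{k+e_j}$ and $\bigoplus_jV_{k-e_j}$, respectively. For an edge $k,\,k+e_j$ with label $s$, and for $f\in V_k$, $g\in V_{k+e_j}$,*
$$P_{k+e_j}\pi_{\alpha,\beta}(E_n)f=\kappa\,c^+(s)\,P_{k+e_j}(zf),\qquad P_k\pi_{\alpha,\beta}(E_n^*)g=\kappa\,c^-(s)\,P_k(yg).\tag{8}$$
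*The maps $f\mapsto P_{k+e_j}(zf)$ and $g\mapsto P_k(yg)$ are nonzero, adjoint to each other, and independent of $\alpha,\beta$.*

**Proof.** The statements about $E_n$ follow from Lemmas 1 and 3.

For $E_n^*$, let $g\in V_l$ and apply Lemma 3 to $f=(K_ng)^*\in V_{l^*}$. Then $K_nf=g^*$, and taking adjoints in Lemma 3 gives
$$K_n(g)y=\sum_if_i^*,\qquad yg=\sum_iq^{2s_i(l^*)}f_i^* .$$
For $i=n+1-j$ we have $f_i^*\in V_{l-e_j}$ and $s_i(l^*)=-(l_j+n-j)$. If $l=k+e_j$, then $l_j+n-j=s+n$, so
$$P_k(K_n(g)y)=q^{2(s+n)}P_k(yg).$$
Now use Lemma 1.

Finally, $\langle zf,g\rangle=\langle f,yg\rangle$ because $z^*=y$. The first map is nonzero by Lemma 3, hence so is its adjoint. $\square$

## 5. Reducibility

A *step* traverses an edge in one of its two directions. For an edge with label $s$, call the upward step *forbidden* if $c^+(s)=0$, and the downward step *forbidden* if $c^-(s)=0$. Every $U_q\mathfrak k$-submodule of $V$ has the form $V_\Lambda=\bigoplus_{k\in\Lambda}V_k$. By Proposition 2, *$V_\Lambda$ is a subrepresentation if and only if every step leaving $\Lambda$ is forbidden.*

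Any two points $k,k'\in\widehat K$ are joined by a path along which each coordinate is monotone. Indeed, go from $k$ to the coordinatewise maximum of $k$ and $k'$ by always raising the first coordinate that is still too small. This stays in $\widehat K$. Do the same from $k'$, and reverse the second path.

**Proposition 3.** *The representation $\pi_{\alpha,\beta}$ is irreducible if and only if $\alpha\notin\mathbb Z$, or equivalently $\beta\notin\mathbb Z$.*

**Proof.** For non-integral parameters no step is forbidden, and $\widehat K$ is connected. For integral parameters, the set $\{k:k_1\le\beta\}$ can be left only by upward steps with label $\beta$, which are forbidden. $\square$

For the rest of this section let $\alpha,\beta\in\mathbb Z$. Put
$$p(k)=\#\{j:s_j(k)>\beta\},\qquad r(k)=\#\{j:s_j(k)\le\gamma\},$$
and let $\widehat K_{p,r}$ be the set on which these functions take the values $p,r$.

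**Proposition 4.** *The subrepresentation generated by $V_k$ is the sum of the $V_{k'}$ with $p(k')\le p(k)$ and $r(k')\le r(k)$. Every subrepresentation is a sum of such subrepresentations. The composition factors are simple modules $V^{p,r}$, one for each nonempty $\widehat K_{p,r}$, with components $V_k$, $k\in\widehat K_{p,r}$. The set $\widehat K_{p,r}$ is nonempty if and only if*
$$0\le p,r\le n\quad\text{and}\quad p+r\ \text{lies between}\ n\ \text{and}\ -\alpha-\beta,\ \text{inclusive}.\tag{9}$$

**Proof.** A forbidden step moves some $s_j$ from $\beta$ to $\beta+1$, or from $\gamma+1$ to $\gamma$. These are exactly the steps that increase $p$ or $r$. So the stated sum is a subrepresentation.

Conversely, take a monotone path from $k$ to $k'$. If it moves $s_j$ from $\beta$ to $\beta+1$, then $s_j(k)\le\beta<s_j(k')$, so $p(k)<j\le p(k')$. Similarly, if it moves $s_j$ from $\gamma+1$ to $\gamma$, then $r(k)<r(k')$. Hence the path has no forbidden step when $p(k')\le p(k)$ and $r(k')\le r(k)$. This proves the first statement, and the next two follow.

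Let $I$ be the set of integers $s$ with $\min(\beta,\gamma)<s\le\max(\beta,\gamma)$. It has $|\beta-\gamma|=|\alpha+\beta+n|$ elements. The numbers of $s_j$ above, inside and below $I$ are
$$(p,\ n-p-r,\ r)\ \text{ if }\beta\ge\gamma,\qquad (n-r,\ p+r-n,\ n-p)\ \text{ if }\beta\le\gamma.$$
A triple occurs exactly when its entries are nonnegative and the middle one is at most $|I|$. This is (9). $\square$

The inequalities $p(k)\le p$ and $r(k)\le r$ read $k_{p+1}\le\beta+p$ and $k_{n-r}\ge-\alpha-r$. Here and below, a condition on $k_0$ or $k_{n+1}$ is void. The simple submodules correspond to the minimal pairs in (9), which are those with
$$p+r=\min\bigl(n,\max(0,-\alpha-\beta)\bigr).\tag{10}$$

**Case 1.** $\alpha+\beta\ge0$. The only simple submodule is $V^{0,0}$. It is given by $\beta\ge k_1\ge\dots\ge k_n\ge-\alpha$ and is finite dimensional.

**Case 2.** $\alpha+\beta=-m$ with $0<m<n$. There are $m+1$ simple submodules $V^{p,m-p}$, $0\le p\le m$. They are given by $k_{p+1}=\dots=k_{p+n-m}=\beta+p$. For $m=n-1$ these are the $n$ small representations of [1].

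**Case 3.** $\alpha+\beta=-n$. The space $V$ is the direct sum of the $n+1$ simple submodules $V^{p,n-p}$, $0\le p\le n$. They are given by $k_p\ge-\alpha-n+p$ and $k_{p+1}\le\beta+p$.

**Case 4.** $\alpha+\beta<-n$. The same inequalities give the $n+1$ simple submodules. Their sum is not all of $V$, since $\widehat K_{1,n}\neq\emptyset$.

*Remark.* Three statements in [1, §5] need correction.

- The conclusion of Case 1 is asserted there for all $\alpha+\beta\ge2-n$. For $2-n\le\alpha+\beta<0$ the index set given there is empty, since it requires $-\alpha\le k_n\le k_1\le\beta$. Case 2 applies instead.
- Submodules are said to be intersections of those defined by a single inequality. In general they are sums of such intersections.
- One of $\pi_{\alpha,\beta}$ and $\pi_{-n-\beta,-n-\alpha}$ is said to have a finite dimensional submodule. For $-2n<\alpha+\beta<0$ neither does. The classification up to equivalence in [1] is nevertheless correct, as we now show.

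## 6. Intertwining operators

**Proof of Proposition 1.** Suppose $\pi_{\alpha,\beta}\simeq\pi_{\alpha',\beta'}$. The one-dimensional $U_q\mathfrak k$-submodules of $V$ are the lines $\mathbb CD^m$, on which $\pi_{\alpha,\beta}(K_n)$ acts as $q^{2m+\alpha-\beta}$. Hence $\alpha-\beta\equiv\alpha'-\beta'\pmod2$. By (5), it suffices in both directions to treat the case $\alpha-\beta=\alpha'-\beta'$.

The two representations then agree on $U_q\mathfrak k$. So an equivalence $A$ acts on each $V_k$ by a scalar $A_k\ne0$. Let $\tilde c^{\pm}$ be the coefficients for $(\alpha',\beta')$. By Proposition 2, such scalars define an equivalence if and only if, for every edge $k,\,k+e_j$ with label $s$,
$$A_{k+e_j}c^+(s)=A_k\tilde c^{+}(s),\qquad A_kc^-(s)=A_{k+e_j}\tilde c^{-}(s).\tag{11}$$

Multiplying these equations gives $c^+(s)c^-(s)=\tilde c^+(s)\tilde c^-(s)$ for all $s\in\mathbb Z$. Both sides are quadratic polynomials in $q^{2s}$, so $q^{2\beta'}$ equals $q^{2\beta}$ or $q^{2\gamma}$. That is, $(\alpha',\beta')$ equals $(\alpha,\beta)$ or $(-n-\beta,-n-\alpha)$. If $\beta\in\mathbb Z$, then $c^+(\beta)=0$, and (11) forces $\tilde c^+(\beta)=0$. In that case $(\alpha',\beta')=(\alpha,\beta)$.

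Conversely, let $\alpha\notin\mathbb Z$ and $(\alpha',\beta')=(-n-\beta,-n-\alpha)$. Then $\tilde c^\pm=c^\mp$, and (11) reduces to $A_{k+e_j}/A_k=c^-(s)/c^+(s)$. Its solution with $A_0=1$ is
$$A_k=\prod_{j=1}^n\frac{(q^{2(\alpha+n+1-j)};q^2)_{k_j}}{(q^{2(1-j-\beta)};q^2)_{k_j}} .$$
Here $(x;q^2)_m$ is defined for $m\in\mathbb Z$ by $(x;q^2)_0=1$ and $(x;q^2)_{m+1}=(1-xq^{2m})(x;q^2)_m$. All factors are finite and nonzero because $\alpha,\beta\notin\mathbb Z$. $\square$

## 7. Unitarizable representations

A module is *unitarizable* if it has a positive definite Hermitian form with $(\xi f,g)=(f,\xi^*g)$ for all $\xi\in U_q\mathfrak{su}_{n,n}$. Any subquotient of $\pi_{\alpha,\beta}$ can be identified with some $V_\Lambda$. The operators $E_n,E_n^*$ act on it by (8), with the components outside $\Lambda$ dropped.

**Lemma 4.** *A subquotient $V_\Lambda$ is unitarizable if and only if the label $s$ of every edge contained in $\Lambda$ satisfies*
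$$c^+(s)c^-(s)>0\qquad\text{or}\qquad c^+(s)=c^-(s)=0.\tag{12}$$

**Proof.** By (C) and Schur's lemma, the $U_q\mathfrak k$-invariant scalar products on $V_\Lambda$ are the forms $\sum_kw_k\langle P_kf,P_kg\rangle$ with $w_k>0$. Such a form is invariant under the whole algebra if and only if $E_n$ and $E_n^*$ act by adjoint operators. By Proposition 2, this means that
$$w_{k+e_j}\,c^+(s)=w_k\,\overline{c^-(s)}\tag{13}$$
for every edge in $\Lambda$. Clearly (13) implies (12).

Conversely, assume (12). Choose $\varphi:\mathbb Z\to\mathbb R_{>0}$ such that $\varphi(s+1)/\varphi(s)=\overline{c^-(s)}/c^+(s)$ whenever $c^+(s)c^-(s)>0$. Then $w_k=\prod_j\varphi(s_j(k))$ satisfies (13). $\square$

**Proposition 5.** *The representation $\pi_{\alpha,\beta}$ is unitarizable if and only if it belongs to one of the following series.*

- *The principal unitary series: $\operatorname{Re}(\alpha+\beta)=-n$.*
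- *The complementary series: $\beta$ and $-n-\alpha$ are real and lie in the same interval $(m,m+1)$, $m\in\mathbb Z$.*
- *The strange series: $\operatorname{Im}\alpha=\pi/h$.*

**Proof.** We need (12) for all $s\in\mathbb Z$. Write $c^\pm(s)=1-x_\pm q^{2s}$, where $x_+=q^{-2\beta}$ and $x_-=q^{2(\alpha+n)}$. Then $x_+x_-=q^{2(\alpha-\beta+n)}>0$. Condition (12) at $s=0$ forces $x_++x_-$ to be real. So $x_\pm$ are complex conjugate, or both negative, or both positive.

They are conjugate if and only if $|x_+|=|x_-|$, that is, $\operatorname{Re}(\alpha+\beta)=-n$. Then $c^-=\overline{c^+}$ and (12) holds.

They are both negative if and only if $\operatorname{Im}\alpha=\pi/h$. Then $c^\pm>0$ and (12) holds.

They are both positive if and only if $\alpha,\beta$ are real. Then $c^+(s)$ and $c^-(s)$ have the signs of $s-\beta$ and $s-\gamma$. These signs agree for all integers $s$ exactly when $\beta=\gamma$, which belongs to the first series, or $\beta$ and $\gamma$ lie in the same interval $(m,m+1)$. $\square$

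By (5), the complementary series can be normalized so that $m\in\{-1,0\}$. This is how it is written in [1].

**Proposition 6.** *Let $\alpha,\beta\in\mathbb Z$. A composition factor $V^{p,r}$ is unitarizable if and only if $p+r=n$ or $p+r=-\alpha-\beta$. In particular, all simple submodules are unitarizable if $\alpha+\beta\le0$, and the unique simple submodule is not unitarizable if $\alpha+\beta>0$.*

**Proof.** An edge contained in $\widehat K_{p,r}$ cannot have label $\beta$ or $\gamma$, since such an edge changes $p$ or $r$. So (12) fails for it exactly when its label $s$ lies strictly between $\beta$ and $\gamma$. This means that $s$ and $s+1$ both belong to the set $I$ from the proof of Proposition 4.

On $\widehat K_{p,r}$, exactly $|n-p-r|$ of the numbers $s_j$ lie in $I$. If they occupy none of $I$ or all of $I$, no such edge exists. Otherwise, place them at the bottom of $I$ and raise the highest by one; this gives such an edge. Hence $V^{p,r}$ is unitarizable exactly when $|n-p-r|$ equals $0$ or $|I|$. By (9), this is the stated condition. The last assertion follows from (10). $\square$

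When $\alpha+\beta<-n$, the submodules above are unitarizable but the quotient $V/V^{0,n}$ is not. Indeed, the edge with $s_1=\gamma$ at its lower end and $s_2\le\beta$ lies outside $\widehat K_{0,n}$, and $c^-(\gamma)=0\ne c^+(\gamma)$.

*Remark.* In [1, §7], unitarizable submodules are excluded for all integral parameters with $\alpha+\beta\ge2-n$. The correct range is $\alpha+\beta>0$. For example, the constants form the trivial submodule of $\pi_{0,0}$. For $\alpha+\beta\le1-n$, Proposition 6 gives the unitarizable submodules listed in [1].

## Appendix

**Proof of Lemma 2.** The identities
$$E_i(\varepsilon_{i+1}\otimes u)=q^{-1/2}\varepsilon_i\otimes u+q^{-1}\varepsilon_{i+1}\otimes E_iu,\qquad F_i(u\otimes\varepsilon_i)=q^{-1}F_iu\otimes\varepsilon_i+q^{1/2}u\otimes\varepsilon_{i+1}$$
show that $\varepsilon_n\otimes L$ generates $W\otimes L$ and that $L\otimes\varepsilon_1$ generates $L\otimes W$.

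For $u\in W^{\otimes N}$ of weight $\mu$, repeated use of (6) gives
$$
\begin{aligned}
B(\varepsilon_a\otimes u)&\in q^{\mu_a}u\otimes\varepsilon_a+\sum_{b>a}W^{\otimes N}\otimes\varepsilon_b,\\
B'(u\otimes\varepsilon_a)&\in q^{\mu_a}\varepsilon_a\otimes u+\sum_{b<a}\varepsilon_b\otimes W^{\otimes N}.
\end{aligned}\tag{14}
$$
In particular $B(\varepsilon_n\otimes L)=L\otimes\varepsilon_n$ and $B'(L\otimes\varepsilon_1)=\varepsilon_1\otimes L$. Since $B$ and $B'$ are module maps, $B(W\otimes L)\subset L\otimes W$ and $B'(L\otimes W)\subset W\otimes L$. Thus $J$ preserves $W\otimes L$. By (A) and Schur's lemma, it is a scalar on each summand.

Let $\zeta=\sum_a\varepsilon_a\otimes u_a\in W\otimes L$ be a highest vector of weight $\lambda=k+e_j$. Then $u_a$ has weight $\lambda-e_a$. The equations $E_i\zeta=0$ show that the last nonzero $u_a$ is a highest vector of $L$. It therefore has weight $k$, and its index is $j$.

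Write $B\zeta=\sum_au'_a\otimes\varepsilon_a$. The coefficients of $\varepsilon_i$ in $E_i\zeta=0$ and $E_iB\zeta=0$ give
$$u_{i+1}=-q^{3/2}E_iu_i,\qquad u'_{i+1}=-q^{\lambda_{i+1}-\lambda_i-1/2}E_iu'_i .$$
By (14), $u_1'=q^{\lambda_1-1}u_1$. Induction gives $u'_a=q^{\lambda_a-2a+1}u_a$ for all $a$. In particular $u'_a=0$ for $a>j$. By (14) again, the coefficient of $\varepsilon_j$ in $J\zeta=B'(B\zeta)$ is
$$q^{k_j}u'_j=q^{2(k_j-j+1)}u_j .$$
Since $u_j\neq0$, the scalar is $q^{2s_j(k)}$. $\square$
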